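\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\RM}{\mathbb{R}\overline{\mathcal{M}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\op}{\mathrm{op}}
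\newcommand{\vir}{\mathrm{vir}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\Stb}{\mathrm{Stb}}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Qcoh}{\mathrm{Qcoh}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\RMap}{\mathbb{R}\mathrm{Map}}
\newcommand{\Lift}{\mathrm{Lift}}

\begin{document}

\title[Gromov--Witten theory by base change]{Lax actions, categorified Gromov--Witten theory and Quantum K-theory by base change from projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety. Mann and Robalo proved that the operad of stable rational curves acts laxly on $X$ by correspondences of derived stacks, and that the resulting functors on $\Qcoh(X)$ categorify genus zero Quantum K-theory. We give a short proof of both statements. Everything is deduced from an ambient projective space, whose stacks of stable maps are smooth and underived. The proof uses no brane actions, no h-descent and no derived deformation to the normal cone.
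\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov--Witten theory attaches to a smooth projective variety $X$ a system of operations parametrized by stable curves. The axioms are due to Kontsevich and Manin \cite{KM}, and the construction in cohomology to Behrend, Fantechi and Manin \cite{BM,BF,Be}. Givental \cite{Gi} and Lee \cite{Le} replaced the virtual class by a virtual structure sheaf. In genus zero they obtained maps
\[
\K_{n,\beta}\colon \K_0(X)^{\otimes n}\to \K_0(\Mb_{0,n}),\qquad
\textstyle\bigotimes_i\gamma_i\mapsto \Stb_*\big(\OO^{\vir}\otimes\bigotimes_i\ev_i^*\gamma_i\big),
\]
where $\ev_i$ and $\Stb$ are the evaluation and stabilization maps of $\Mb_{0,n}(X,\beta)$. Their splitting axiom contains a correction, the quantum metric.

Manin and To\"en asked whether these operations exist on the derived category of $X$. Mann and Robalo \cite{MR} showed that they do in genus zero, and that they come from an operadic structure on $X$ itself. The purpose of this paper is to prove their theorems by more elementary means.

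\subsection{Main results}

Let $X$ be a smooth projective complex variety and $B=\mathrm{NE}(X)\subset H_2(X,\mathbb Z)$ its monoid of effective classes. Let $\RM_{0,n}(X,\beta)$ be the derived stack of stable maps \cite{STV}. For $n=1,2$ we declare that $\Mb_{0,n}$ is a point and that $\RM_{0,n}(X,0)=X$. The spaces $\Mb_{0,n}$, $n\geq1$, then form a unital operad $\Mb$. Consider the dg-functors
\[
\QC_{n,\beta}=\Stb_*\ev^*\colon\ \Qcoh(X)^{\otimes n}\simeq\Qcoh(X^n)\longrightarrow\Qcoh(\Mb_{0,n}),
\]
where $\ev$ and $\Stb$ now start from $\RM_{0,n}(X,\beta)$.

The splitting axiom needs one more notation. A \emph{$k$-chain of class $\beta$} is a sequence $\mathbf b=(\beta_0,\dots,\beta_{k+1})$ in $B$ with sum $\beta$ and with $\beta_1,\dots,\beta_k\neq0$. There are finitely many chains of class $\beta$. For $n,m\geq3$ let $\QC_{\mathbf b}$ be the functor from $\Qcoh(X^{n-1})\otimes\Qcoh(X^{m-1})$ to $\Qcoh(\Mb_{0,n}\times\Mb_{0,m})$ sending $E\boxtimes E'$ to
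\[
\big(\QC_{n,\beta_0}\otimes\QC_{2,\beta_1}\otimes\dots\otimes\QC_{2,\beta_k}\otimes\QC_{m,\beta_{k+1}}\big)
\big(E\boxtimes\OO_\Delta^{\boxtimes(k+1)}\boxtimes E'\big).
\]
Here $\Delta\subset X\times X$ is the diagonal.

\begin{thm}[Mann--Robalo]\label{thm:A}
\leavevmode
\begin{enumerate}
\item The functors $\QC_{n,\beta}$ form a $\Qcoh$-field theory. That is, for $n,m\geq3$ there are natural equivalences as follows.
\begin{itemize}
\item \emph{Mapping to a point:}
\[\QC_{n,0}(E_1\boxtimes\dots\boxtimes E_n)\simeq \Gamma(X,E_1\otimes\dots\otimes E_n)\otimes\OO_{\Mb_{0,n}}.\]
\item \emph{Fundamental class:} if $\ft\colon\Mb_{0,n+1}\to\Mb_{0,n}$ forgets the last point, then
\[\QC_{n+1,\beta}(E\boxtimes\OO_X)\simeq\ft^*\QC_{n,\beta}(E).\]
\item \emph{Splitting:} if $\gl\colon\Mb_{0,n}\times\Mb_{0,m}\to\Mb_{0,n+m-2}$ is the gluing map, then
\[\gl^*\QC_{n+m-2,\beta}\simeq\lim_{[k]}\ \bigoplus_{k\text{-chains }\mathbf b\text{ of class }\beta}\QC_{\mathbf b},\]
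the limit of a semi-cosimplicial diagram with finitely many non-zero terms.
\end{itemize}
\item The functors and the axioms restrict to perfect complexes.
\item On $\K_0$ they induce the maps $\K_{n,\beta}$ of Givental--Lee and their splitting principle.
\end{enumerate}
\end{thm}

The geometric statement behind this theorem is the following. The notion of lax action, which includes all higher coherences, is recalled in Definition \ref{def:lax}.

\begin{thm}[Mann--Robalo]\label{thm:B}
Put $Q_n=\coprod_\beta\RM_{0,n}(X,\beta)$. The correspondences
\[
\Mb_{0,n}\times X^{n-1}\longleftarrow Q_n\longrightarrow X
\]
are the operations of a lax action of $\Mb$ on $X$ in correspondences of derived stacks. The action respects the grading by $B$. Its lax structure is given by the gluing maps
\begin{equation}\label{eq:gluing}
Q_n\times_XQ_m\longrightarrow Q_{n+m-2}\times_{\Mb_{0,n+m-2}}(\Mb_{0,n}\times\Mb_{0,m}).
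\end{equation}
For $n,m\geq2$ these fail to be equivalences as soon as $X$ contains a rational curve.
\end{thm}

\subsection{Plan of the Paper}

Fix an embedding of $X$ in a projective space $\PP$. The derived stack of stable maps to $X$ classifies stable maps $f\colon C\to\PP$ together with a lift to $X$. A lift is the same as a map of algebras $\OO_X\to f_*\OO_C$ on $\PP$. In genus zero the derived pushforward $f_*\OO_C$ is an ordinary sheaf. It does not change when $C$ is stabilized, and it turns gluing of curves into a fibre product. So all coherences can be checked for ordinary stacks and sheaves, where they follow from the uniqueness of contractions. One application of a Yoneda functor then carries them to derived stacks.

Section \ref{sec:lax} shows that a coloured operad over $\Mb$ with stack of colours $X$ gives a lax action on $X$. Section \ref{sec:stable} constructs this coloured operad as just described and proves Theorem \ref{thm:B}. The construction shows that each gluing or forgetful map for $X$ is a base change of the same map for $\PP$. In Section \ref{sec:cat} this reduces the axioms to statements about smooth stacks. The comparison with Lee's sheaf is the same lifting problem, posed on the classical deformation of $\PP$ to the normal bundle of $X$.

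\subsection{Earlier work}

The proof of Theorem \ref{thm:B} in \cite{MR} starts from To\"en's brane actions \cite{To}, extends them to graded $\infty$-operads in a topos, applies them to Costello's stacks \cite{Co}, extracts a stable sub-action, and passes to $\Mb$ by a relative Kan extension. Pourcelot \cite{Po} later supplied two comparison theorems on which the first step relies. In \cite{MR} the splitting axiom comes from derived h-descent; see also \cite{MR2}. Porta and Yu \cite{PY} prove geometric forms of the axioms in all genera, using a stabilization procedure for derived stable maps. The comparison of virtual sheaves goes through dg-manifolds \cite{CK} or derived deformation to the normal cone \cite{LS,Kh}. We use none of these results. In exchange, our method is limited to genus zero and projective targets, which is the setting of the two theorems.

Several of our ingredients are borrowed. That internal categories are monads in spans is due to B\'enabou \cite{Ben}, with higher versions by Haugseng \cite{Ha} and, for operads among other structures, Kern \cite{Ke1}. Proposition \ref{prop:lax} is a relative form of the easy direction. The functoriality of classical stable maps in graphs is due to Behrend and Manin \cite{BM}. Cutting out maps to $X$ among maps to $\PP$ goes back to Kontsevich \cite{Ko}; Kern \cite{Ke2} gave a derived version for zero loci, and the embedding also appears in the last step of \cite{MR}. Passing from $C$ to $f_*\OO_C$ is the passage to the branchcurves of Alexeev and Knutson \cite{AK}. The inclusion--exclusion argument for $\PP$ is Givental's \cite{Gi}. Deforming the target to a normal cone is a familiar device, used for instance in \cite{CJW}.

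\subsection{Prerequisites}

We use the language of \cite{HTT,TV} and write $\T$ for the $\infty$-topos of derived stacks over $\mathbb C$. Fibre products, pullbacks and pushforwards are derived, except in \S\ref{sec:classical}. We take the following foundational facts for granted.

\begin{itemize}
\item Classical algebraic stacks embed fully faithfully in $\T$, and the embedding preserves flat base change.
\item Base change and the projection formula hold for maps of separated derived Deligne--Mumford stacks whose truncations are of finite type \cite[\S1.4]{DG}.
\item If $\pi\colon C\to Y$ is flat and proper and $V$ is a smooth quasi-projective variety, the stack $\RMap_Y(C,V)$ of maps $f$ from the fibres of $\pi$ to $V$ is algebraic and locally of finite presentation over $Y$. Its relative tangent complex is $\pi_*f^*T_V$ \cite[\S2.2.6]{TV}, \cite[\S5.1]{HLP}.
\end{itemize}

By definition, $\RM_{0,n}(V,\beta)$ is the open substack of stable maps of class $\beta$ in the mapping stack of the universal curve over $\fM_{0,n}$, the stack of prestable curves.

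\section{Lax actions}\label{sec:lax}

\subsection{Operads and correspondences}

Let $\Omega$ be the category of rooted trees \cite{MW}, in which vertices without inputs are allowed. Let $\eta$ be the tree reduced to an edge. We write $\Sub(T)$ for the poset of subtrees of $T$, edges included, and we identify a vertex with its corolla. A morphism $\phi\colon S\to T$ sends each subtree $U$ to a subtree $\phi(U)$, matching root with root and leaves bijectively with leaves. This preserves inclusions and graftings $U_1\cup_eU_2$. We call $\phi$ \emph{active} if $\phi(S)=T$.

A functor $F$ on $\Omega^\op$ or on $\Sub(T)^\op$ is \emph{Segal} if
\[F(U_1\cup_eU_2)\simeq F(U_1)\times_{F(e)}F(U_2)\]
for every grafting. Equivalently, $F(U)$ is the limit of the values of $F$ on the vertices and edges of $U$. A \emph{coloured operad} in $\T$ is a Segal functor $Q\colon\Omega^\op\to\T$, and $Q(\eta)$ is its stack of colours. It is an \emph{operad} if $Q(\eta)$ is a point.

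For $Z\in\T$ let
\[\Corr_Z(T)\subset\Fun(\Sub(T)^\op,\T/Z)\]
be the subcategory of Segal functors and of transformations that are invertible on edges. Such a functor is right Kan extended from vertices and edges. It therefore consists of a $Z$-stack for each edge, and for each vertex a correspondence from the product of the inputs to the output. Its values on larger subtrees are the composite correspondences. Restriction along $\Sub(S)\to\Sub(T)$ makes $\Corr_Z$ a Segal functor from $\Omega^\op$ to $\infty$-categories. This is the categorical operad of correspondences over $Z$. It depends on $Z$ by base change.

Let $\int\Corr\to\Omega^\op\times\T$ be the Grothendieck construction, cocartesian in the first variable and cartesian in the second. For an operad $P$, let $\int P$ be the same construction applied to $\Map(Z,P(T))$. It is the comma category of maps $\sigma\colon Z\to P(T)$.

\begin{defn}\label{def:lax}
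A \emph{lax action} of $P$ on $X$ in correspondences is a functor $\int P\to\int\Corr$ over $\Omega^\op\times\T$, with value $X\times Z$ over $(\eta,Z)$, that preserves the cartesian morphisms over $\T$ and the cocartesian morphisms over inclusions of subtrees. It is \emph{strong} if it preserves all cocartesian morphisms over $\Omega^\op$.
\end{defn}

This is the formulation of \cite[\S3.3]{MR}. There the operad of correspondences is specified by its values on corollas; we have made its functoriality explicit.

\subsection{Construction of lax actions}

\begin{prop}\label{prop:lax}
Let $Q\to P$ be a map from a coloured operad with stack of colours $X$ to an operad. There is a lax action of $P$ on $X$ sending $\sigma\colon Z\to P(T)$ to
\[U\longmapsto Z\times_{P(U)}Q(U).\]
Its lax structure maps are the base changes of
\begin{equation}\label{eq:laxmap}
Q(T)\longrightarrow P(T)\times_{P(S)}Q(S),\qquad S\to T\text{ active}.
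\end{equation}
\end{prop}

\begin{proof}
Let $\widetilde\Omega$ be the full subcategory of the arrow category of $\Omega$ spanned by the inclusions $U\subset T$. The projection to $T$ is the cocartesian fibration classified by $\Sub$. Given a functor $K\to\Omega^\op$, put $\widetilde K=K\times_{\Omega^\op}\widetilde\Omega^\op$. For any $\infty$-category $\mathcal D$, lifts of $K$ to the cocartesian fibration classified by $T\mapsto\Fun(\Sub(T)^\op,\mathcal D)$ are the same as functors $\widetilde K\to\mathcal D$ \cite[3.2.2.12]{HTT}, \cite[\S7]{GHN}.

Take $\mathcal D=\Fun(\Delta^1,\T)$, which is the cartesian fibration classified by $Z\mapsto\T/Z$. We find that a lift of $K\to\Omega^\op\times\T$ to $\int\Corr$ is a functor $F\colon\widetilde K\to\T$, with a map to the projection $\widetilde K\to K\to\T$, satisfying two conditions. Over each object of $K$, the functor $F$ must be Segal. Over each morphism of $K$, its values on edges must form cartesian squares over the given map $Z\to Z'$.

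Now take $K=\int P$. On $\widetilde K$ we have natural maps
\[Z\xrightarrow{\ \sigma\ }P(T)\longrightarrow P(U)\longleftarrow Q(U),\]
and we let $F=Z\times_{P(U)}Q(U)$. It is Segal because $P$ and $Q$ are. Its value on edges is $Z\times X$, which gives the second condition. The formula commutes with base change in $Z$ and with restriction to subtrees. Finally, the cocartesian morphism out of $\sigma$ over $\phi\colon S\to T$ is sent to the maps
\[Z\times_{P(\phi U)}Q(\phi U)\longrightarrow Z\times_{P(U)}Q(U),\qquad U\in\Sub(S).\]
These are base changes of \eqref{eq:laxmap} for the active maps $U\to\phi(U)$.
\end{proof}

\begin{remark}[Gradings]\label{rem:graded}
Let $\Omega_B$ be the category of trees with vertices labelled by $B$. Its morphisms are the $\phi\colon S\to T$ for which the label of each vertex $w$ is the sum of the labels in $\phi(w)$. A \emph{graded} lax action is defined as above with $\Omega_B$ in place of $\Omega$, after pulling back $P$ and $\Corr$ along $\Omega_B\to\Omega$. Subtrees inherit labels, so Proposition \ref{prop:lax} and its proof hold unchanged for a Segal functor $Q$ on $\Omega_B^\op$.
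\end{remark}

\section{Stable actions}\label{sec:stable}

\subsection{The operad of stable maps to projective space}\label{sec:classical}

This subsection is entirely classical, and all schemes are locally of finite type.

A \emph{curve} $\pi\colon C\to Z$ is, over each connected component of $Z$, either a projective prestable curve of genus zero or the \emph{trivial curve} $C=Z$. For a non-empty finite set $I$, an \emph{$I$-pointed map} to a projective variety $V$ is a curve with sections indexed by $I$ and a morphism $f\colon C\to V$. On a non-trivial curve the sections must be disjoint and avoid the nodes. The trivial curve is allowed only if $|I|\leq2$. A one-dimensional component of a geometric fibre is \emph{unstable} if $f$ is constant on it and it has fewer than three special points. The map is \emph{stable} if there is no such component. This agrees with our conventions for $n\leq2$.

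Let $N_I=\coprod_dN_{I,d}$ be the stack of $I$-pointed stable maps to $\PP$, decomposed by degree. We recall two standard facts \cite{Kn,BM,FP}.

\begin{itemize}
\item[(S)] Every pointed map has a \emph{stabilization} $c\colon C\to C^{\st}$, compatible with the sections, the map to $V$ and base change, and satisfying $c_*\OO_C=\OO_{C^\st}$. On geometric fibres it contracts unstable components one after another, in any order, until none is left.
\item[(M)] Each $N_{I,d}$ is a smooth proper Deligne--Mumford stack, and its evaluation maps to $\PP$ are smooth. If $d>0$ or $|I|\geq3$, it is smooth over $\fM_{0,I}$ and its universal curve is the forgetful map $N_{I\sqcup\{\bullet\},d}\to N_{I,d}$.
\end{itemize}

When $f$ has degree zero and $|I|\leq2$, the map $c$ in (S) is just $\pi$. In all cases $c$ is a topological quotient map with $c_*\OO=\OO$. So $C^\st$, as a quotient of $C$, is determined up to unique isomorphism by the components that are contracted.

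\begin{lem}\label{lem:van}
Let $\pi\colon C\to Z$ be a curve.
\begin{enumerate}
\item If $E$ is a globally generated vector bundle on $C$, then $R^1\pi_*E=0$, and $\pi_*E$ is a vector bundle whose formation commutes with base change.
\item If $g\colon C\to W$ is a morphism of projective $Z$-schemes, then $R^ig_*\OO_C=0$ for $i>0$. The sheaf $g_*\OO_C$ is flat over $Z$, and its formation commutes with base change in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
On a fibre, $H^1(E)$ is a quotient of a sum of copies of $H^1(\OO)=0$. This gives (1). For (2), assume $Z$ affine. For $i>0$ and $k\gg0$ the sheaf $(R^ig_*\OO_C)(k)$ is generated by its global sections, which are $H^i(C,g^*\OO(k))=0$. So it vanishes. For any $\OO_Z$-module $M$ the projection formula now reads
\[g_*\OO_C\otimes^L_{\OO_Z}M\simeq Rg_*\pi^*M.\]
The left side lies in degrees $\leq0$ and the right side in degrees $\geq0$. Flatness and base change follow.
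\end{proof}

\begin{construction}\label{con:N}
For a tree $T$, let $N(T)$ be the stack classifying a point of $\PP$ for each edge and a stable map to $\PP$ for each vertex $v$. The map at $v$ is pointed by the edges adjacent to $v$ and takes the given values at its markings. Thus $N(\eta)=\PP$.

For $x\in N(T)(Z)$, glue these maps along the inner edges. The result is a map $C(x)\to\PP$, pointed by the leaves and the root. Gluing in a trivial curve changes nothing if it has two markings, and erases a marking if it has one. For $T=\eta$ we take the trivial curve with two markings. A subtree $U$ gives a closed subscheme $C(x|U)\subset C(x)$, and for $T=T_1\cup_eT_2$ there is an exact sequence
\begin{equation}\label{eq:MV}
0\to\OO_{C(x)}\to\OO_{C(x|T_1)}\oplus\OO_{C(x|T_2)}\to\OO_{C(x|e)}\to0.
\end{equation}
Let $\A(x)$ be the direct image of $\OO_{C(x)}$ on $Z\times\PP$. By Lemma \ref{lem:van}, these algebras define an algebra $\A_T$ on $N(T)\times\PP$, flat over $N(T)$.

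Given $\phi\colon S\to T$, define $x\phi\in N(S)(Z)$ by placing $C(x|\phi(w))^\st$ at each vertex $w$ and the point $x|\phi(e)$ at each edge $e$. The stabilizations glue to a map
\[c\colon C(x|\phi(S))\longrightarrow C(x\phi)\]
over $\PP$, and $c_*\OO=\OO$ by \eqref{eq:MV}. Restriction of functions therefore gives
\begin{equation}\label{eq:res}
\A(x)\longrightarrow\A(x|\phi(S))\cong\A(x\phi),
\end{equation}
which is an isomorphism when $\phi$ is active.
\end{construction}

Let $\E^{\mathrm{cl}}$ be the $(2,1)$-category of pairs $(Y,\A)$, where $Y$ is a Deligne--Mumford stack and $\A$ is a quasi-coherent algebra on $Y\times\PP$ that is flat over $Y$. A morphism $(Y,\A)\to(Y',\A')$ is a map $u\colon Y\to Y'$ with an algebra map $\A\to u^*\A'$.

\begin{lem}\label{lem:pseudo}
The assignment $T\mapsto(N(T),\A_T)$ is a pseudofunctor $\Omega^\op\to\E^{\mathrm{cl}}$. Forgetting the maps to $\PP$ and stabilizing the curves defines a natural transformation $\Stb\colon N\to\Mb$.
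\end{lem}

\begin{proof}
Consider $\psi\colon R\to S$ and $\phi\colon S\to T$, and let $r$ be a vertex of $R$. Gluing never adds special points to a component, so a component that is unstable in one piece is unstable in the glued curve. Hence the stable maps that $(x\phi)\psi$ and $x(\phi\psi)$ place at $r$ both arise from $C(x|\phi\psi(r))$ by successive contractions of unstable components. By (S) there is a unique isomorphism between them as quotients of this curve. Uniqueness gives the unit and cocycle identities. Under this isomorphism, both maps $\A(x)\to\A(x\phi\psi)$ are restriction to $C(x|\phi\psi(R))$, so they agree.

The operad $\Mb$ is obtained by the same construction with a point in place of $\PP$. The same uniqueness shows that $\Stb$ is natural.
\end{proof}

\subsection{The operad of derived stable maps}

Let $\pi\colon C\to Y$ be a curve over a classical Deligne--Mumford stack locally of finite type. Let $f\colon C\to V$ be a map to a smooth quasi-projective variety, and $V'\subset V$ a smooth closed subvariety. The derived stack of lifts of $f$ to $V'$ is
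\[\Lift(f,V')=Y\times_{\RMap_Y(C,V)}\RMap_Y(C,V').\]

\begin{lem}\label{lem:lift}
\leavevmode
\begin{enumerate}
\item If $Y$ is of finite type and the normal bundle $\nu$ of $V'$ is globally generated, then the structure sheaf of $\Lift(f,V')$ has bounded coherent cohomology.
\item If $f$ is the universal map over $N_n$, then $\Lift(f,X)=Q_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The tangent complex of $\Lift(f,V')$ over $Y$ is $\pi_*f^*\nu[-1]$, a shifted vector bundle by Lemma \ref{lem:van}. So this stack is quasi-smooth over $Y$, and its structure sheaf is locally a finite Koszul complex. This proves (1).

For (2), the component of trivial curves gives $X$, as required. On the other components, Lemma \ref{lem:van} applied to $f^*T_\PP$ shows that $\RM_{0,n}(\PP,d)$ is smooth over $\fM_{0,n}$, hence equal to $N_{n,d}$. A map to $X$ is stable exactly when its composite to $\PP$ is stable. So $Q_n$ is the preimage of the open substack $N_n$ under the map from the mapping stack of $X$ to that of $\PP$. This preimage is $\Lift(f,X)$.
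\end{proof}

We now make $\Lift(-,X)$ functorial. Let $\E\to\T$ be the cartesian fibration classified by $Y\mapsto\mathrm{CAlg}(\Qcoh(Y\times\PP))$. Its objects and morphisms are described like those of $\E^{\mathrm{cl}}$. Flat algebras have underived pullbacks, and maps between discrete algebras form a set. Hence $\E^{\mathrm{cl}}$ is a full subcategory of $\E$. Define $L\colon\E\to\T$ by
\[L(Y,\A)(Z)=\Map_\E\big((Z,\OO_{Z\times X}),(Y,\A)\big)\]
for derived affine schemes $Z$. The fibre of this space over $y\in Y(Z)$ is
\begin{equation}\label{eq:fibre}
\Map_{\mathrm{CAlg}(\Qcoh(Z\times\PP))}(\OO_{Z\times X},\,y^*\A),
\end{equation}
so $L(Y,\A)$ is a stack by descent for $\Qcoh$. Composing with the pseudofunctor of Lemma \ref{lem:pseudo}, we obtain an $\infty$-functor
\[Q\colon\Omega^\op\to\T,\qquad Q(T)=L(N(T),\A_T),\]
together with a natural transformation $Q\to N$.

\begin{prop}\label{prop:Q}
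\leavevmode
\begin{enumerate}
\item $Q$ is a coloured operad with stack of colours $X$. Its value on the corolla with $n$ edges is $Q_n$. The inclusions of edges induce the evaluation maps, and composition is gluing followed by stabilization.
\item For every active $S\to T$ the following square is cartesian:
\[
\xymatrix{Q(T)\ar[r]\ar[d]&Q(S)\ar[d]\\ N(T)\ar[r]&N(S).}
\]
\end{enumerate}
\end{prop}

\begin{proof}
Statement (2) follows from \eqref{eq:fibre}, because \eqref{eq:res} is invertible for active maps.

The stack $N(T)$ is built by successive fibre products along smooth evaluation maps, so $N$ is Segal in $\T$. Let $T=T_1\cup_eT_2$. By \eqref{eq:MV} and Lemma \ref{lem:van}, the algebra $\A_T$ is the derived fibre product of the pullbacks of $\A_{T_1}$ and $\A_{T_2}$ over that of $\A_e$. The functor \eqref{eq:fibre} preserves finite limits in $\A$, since $y^*$ is exact. Hence $Q$ is Segal.

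By Lemma \ref{lem:van} and base change, $y^*\A_T$ is the derived direct image of the structure sheaf of the pulled-back glued curve $C(y)$. Since $X\to\PP$ is affine, \eqref{eq:fibre} is the space of lifts of $C(y)\to\PP$ to $X$. Thus $Q(\eta)=X$, and Lemma \ref{lem:lift}(2) gives the values on corollas. By \eqref{eq:res}, a morphism of trees acts by restricting a lift to a subcurve and descending it along a contraction. This identifies the structure maps.
\end{proof}

\subsection{The Gromov--Witten lax action}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Proposition \ref{prop:lax} to $Q\to N\to\Mb$. A family $Z\to\Mb_{0,n}$ acts through $Z\times_{\Mb_{0,n}}Q_n$, as required. For the active map from a corolla to a tree with two vertices, \eqref{eq:laxmap} is the gluing map \eqref{eq:gluing}.

The classes of the maps at the vertices decompose $Q(T)$ into open and closed substacks, indexed by the $B$-labellings of $T$. Gluing adds classes and stabilization preserves them. So these substacks form a Segal functor on $\Omega_B^\op$, and Remark \ref{rem:graded} gives the graded action.

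Finally, let $u\colon\PP^1\to X$ be non-constant. Take constant stable maps with $n$ and $m$ markings and with values $u(0)$ and $u(\infty)$. Attach $u$ either to the first or to the second, at the marking used for gluing. This gives two non-isomorphic points of $Q_n\times_XQ_m$ with isomorphic images under \eqref{eq:gluing}.
\end{proof}

The strong action of Costello's operad, the intermediate step in \cite{MR}, is now a by-product. We shall not use it. Costello's stacks \cite{Co} classify prestable curves with components weighted by $B$, where each component of weight zero has at least three special points. They are \'etale over $\fM_{0,n}$. After adding the trivial curves, they form an operad $\fM^B$ under gluing and stabilization, as in Lemma \ref{lem:pseudo}.\footnote{We keep the one- and two-pointed curves of non-zero weight, which are discarded in \cite{MR}. They are needed in order to compose with the nullary operation.}

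\begin{cor}
The correspondences $Q_n$ define a strong graded action of $\fM^B$ on $X$.
\end{cor}

\begin{proof}
Taking degrees gives maps of coloured operads $N\to\fM^{\mathbb N}\leftarrow\fM^B$. The first is smooth by Lemma \ref{lem:van}(1), and the second is \'etale. Recording the classes of components gives a map from the truncation $t_0Q$ to $\fM^B$. By \'etaleness it extends uniquely to a map $Q\to\fM^B$ over $\fM^{\mathbb N}$.

A map to $\PP$, or a $B$-weighting, with prescribed degrees is the same datum before and after contracting components of degree zero. So both maps to $\fM^{\mathbb N}$ have cartesian naturality squares at active morphisms, classically and hence, by flatness, in $\T$. Proposition \ref{prop:Q}(2) and the pasting law give the same property for $Q\to\fM^B$. Thus the maps \eqref{eq:laxmap} are equivalences.
\end{proof}

\section{Categorification and Quantum K-theory}\label{sec:cat}

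From now on we write $Q_{n,\beta}=\RM_{0,n}(X,\beta)$, and $d$ denotes the degree of $\beta$ in $\PP$.

\subsection{Categorification}

\begin{prop}\label{prop:easy}
The mapping to a point and fundamental class axioms hold.
\end{prop}

\begin{proof}
We have $N_{n,0}=\Mb_{0,n}\times\PP$, and its algebra is pulled back from $\A_\eta$. Hence $Q_{n,0}=\Mb_{0,n}\times X$, with each $\ev_i$ the second projection. This is the first axiom.

For the second, consider
\[c\colon N_{n+1,d}\longrightarrow N_{n,d}\times_{\Mb_{0,n}}\Mb_{0,n+1}.\]
The target is classical because $\ft$ is flat. By (M), the source is the universal curve over $N_{n,d}$ and the target is its stabilization as a pointed curve. The map $c$ is the contraction of (S), since the two agree on the dense locus of smooth curves. So $c_*\OO\simeq\OO$ by Lemma \ref{lem:van}(2).

Forgetting a point is composition with the one-pointed trivial curve. By Proposition \ref{prop:Q}(2), $Q_{n+1,\beta}=Q_{n,\beta}\times_{N_{n,d}}N_{n+1,d}$. Therefore
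\[c'\colon Q_{n+1,\beta}\longrightarrow Q_{n,\beta}\times_{\Mb_{0,n}}\Mb_{0,n+1}\]
is a base change of $c$, and $c'_*\OO\simeq\OO$. Let $p_1,p_2$ be the projections of its target. The projection formula and base change give
\[\QC_{n+1,\beta}(E\boxtimes\OO_X)\simeq p_{2*}c'_*c'^*p_1^*\ev^*E\simeq p_{2*}p_1^*\ev^*E\simeq\ft^*\QC_{n,\beta}(E).\qedhere\]
\end{proof}

\begin{prop}\label{prop:perf}
The functor $\QC_{n,\beta}$ is an integral transform with perfect kernel. In particular it preserves perfect complexes.
\end{prop}

\begin{proof}
The kernel is $(\ev,\Stb)_*\OO_{Q_{n,\beta}}$. The normal bundle of $X$ is a quotient of $T_\PP|_X$, so it is globally generated. By Lemma \ref{lem:lift}, $\OO_{Q_{n,\beta}}$ has bounded coherent cohomology. The truncation of $Q_{n,\beta}$ is a proper Deligne--Mumford stack in characteristic zero, so the kernel has bounded coherent cohomology too. It is perfect because $X^n\times\Mb_{0,n}$ is smooth. The last assertion follows since $X$ is smooth and projective.
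\end{proof}

\subsection{The splitting principle}

Fix $n,m\geq3$. The map $\gl$ embeds $\Mb_{0,n}\times\Mb_{0,m}$ as a smooth divisor of $\Mb_{0,n+m-2}$. Let $D\subset N_{n+m-2,d}$ be its preimage. For $0\leq a_0<\dots<a_k\leq d$ put
\[D_{a_0\dots a_k}=N_{n,a_0}\times_\PP N_{2,a_1-a_0}\times_\PP\dots\times_\PP N_{2,a_k-a_{k-1}}\times_\PP N_{m,d-a_k}.\]

\begin{lem}\label{lem:snc}
Gluing identifies $D_0,\dots,D_d$ with smooth divisors of $N_{n+m-2,d}$ meeting transversally, and $D_{a_0\dots a_k}$ with $D_{a_0}\cap\dots\cap D_{a_k}$. Moreover $D=D_0+\dots+D_d$, and the \v{C}ech complex
\begin{equation}\label{eq:cech}
0\to\OO_D\to\bigoplus_{a_0}\OO_{D_{a_0}}\to\bigoplus_{a_0<a_1}\OO_{D_{a_0a_1}}\to\cdots
\end{equation}
is exact.
\end{lem}

\begin{proof}
Say that a node has \emph{type $a$} if it separates the first $n-1$ markings from the last $m-1$, and the first side has degree $a$. Two separating nodes of this kind enclose a two-pointed stable map on a non-trivial curve, which must have positive degree. So a stable map has at most one node of each type, and these nodes occur in the order of their types. Cutting at them shows that $D_{a_0\dots a_k}$ classifies stable maps with chosen nodal sections of types $a_0,\dots,a_k$.

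Near a node $q$, the universal curve has an \'etale local equation $xy=t_q$, and the nodal locus maps isomorphically onto $\{t_q=0\}$. Since $N_{n+m-2,d}$ is smooth over the stack of prestable curves, the $t_q$ are part of a system of local coordinates. This proves the first assertion.

The stabilization of a pointed curve lies in the image of $\gl$ exactly when the curve has a node of some type. So $D$ is a Cartier divisor with support $\bigcup_aD_a$. A general point of any component of $D_a$ has a single node, and its underlying pointed curve is stable because $n,m\geq3$. Near such a point $\Stb$ coincides with the smooth map to the stack of prestable curves. Hence all multiplicities are one.

Exactness of \eqref{eq:cech} now reduces, by flat base change, to the case of the coordinate hyperplanes in $\operatorname{Spec}\mathbb C[t_0,\dots,t_l]$. That complex is graded by monomials. The part belonging to a monomial is zero if every variable divides it. Otherwise it is the augmented cochain complex of the simplex spanned by the variables that do not divide it, which is exact.
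\end{proof}

Let
\[\U_{-1}=Q_{n+m-2,\beta}\times_{\Mb_{0,n+m-2}}(\Mb_{0,n}\times\Mb_{0,m})=Q_{n+m-2,\beta}\times_{N_{n+m-2,d}}D.\]
This is the part of class $\beta$ in the target of \eqref{eq:gluing}. Let $g_k\colon\U_k\to\U_{-1}$ be the base change of the semi-simplicial $D$-stack $[k]\mapsto\coprod D_{a_0\dots a_k}$. Apply Proposition \ref{prop:Q} to the tree whose $k+2$ vertices form a chain. It gives
\begin{equation}\label{eq:Uk}
\U_k=\coprod_{\mathbf b}Q_{n,\beta_0}\times_XQ_{2,\beta_1}\times_X\dots\times_XQ_{2,\beta_k}\times_XQ_{m,\beta_{k+1}},
\end{equation}
where $\mathbf b$ runs over the $k$-chains of class $\beta$. The face maps are gluing maps.

\begin{prop}\label{prop:split}
We have $\OO_{\U_{-1}}\simeq\lim_{[k]}g_{k*}\OO_{\U_k}$, and the splitting axiom holds.
\end{prop}

\begin{proof}
Exactness of \eqref{eq:cech} says that $\OO_D\simeq\lim_{[k]}\bigoplus\OO_{D_{a_0\dots a_k}}$. The terms vanish for $k>d$, so this is a finite limit and every exact functor preserves it. Pulling back along $\U_{-1}\to D$ gives the first assertion.

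Let $p$ be the projection from $\U_{-1}$ to $\Mb_{0,n}\times\Mb_{0,m}$. By base change and the projection formula,
\[\gl^*\QC_{n+m-2,\beta}\simeq p_*\ev^*\simeq\lim_{[k]}\,(p\circ g_k)_*(\ev\circ g_k)^*.\]
The summand of \eqref{eq:Uk} indexed by $\mathbf b$ is obtained from the product of its factors by base change along $\Delta^{k+1}\subset(X\times X)^{k+1}$. By the same two formulas, its contribution is $\QC_{\mathbf b}$.
\end{proof}

\subsection{Quantum K-theory: comparison with Givental--Lee}

Fix $n$ and $d$, with $n\geq3$ or $d>0$. Write $N=N_{n,d}$ and $\fM=\fM_{0,n}$, and let $\pi\colon C\to N$ and $f\colon C\to\PP$ be the universal family. Let $F=\Lift(f,X)$, the union of the $Q_{n,\beta}$ of degree $d$, and let $Y=t_0F$.

Let $\J$ be the ideal of $X$ and $\nu$ its normal bundle. Choose forms $h_1,\dots,h_l$ of a common degree $e$ generating $\J$. They define a section $s$ of the vector bundle $\pi_*f^*\OO(e)^{\oplus l}$, whose classical zero locus is $Y\subset N$. Let $\I$ be the ideal of $Y$ and $\mathfrak c$ its normal cone. On $Y$ we have the vector bundles
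\[E_0=\pi_*f^*T_\PP=T_{N/\fM}|_Y,\qquad E_1=\pi_*f^*\nu.\]
Pullback of functions gives $f^*(\J/\J^2)\to\pi^*(\I/\I^2)$. By the projection formula this is a map $E_1^\vee\to\I/\I^2$, and hence a map of cones $\lambda\colon\mathfrak c\to E_1$.

\begin{lem}\label{lem:Lee}
Lee's virtual structure sheaf is
\[\OO^\vir=\sum_i(-1)^i\big[\mathrm{Tor}_i^{\OO_{E_1}}(\lambda_*\OO_{\mathfrak c},\OO_Y)\big]\in\mathrm G_0(Y).\]
\end{lem}

\begin{proof}
The obstruction theory $(\pi_*f^*T_X)^\vee\to\mathbb L_{Y/\fM}$ of \cite{Be,BF} is adjoint to the natural map $f^*\mathbb L_X\to\pi^*\mathbb L_{Y/\fM}$. Lee chooses a two-term resolution $E_0\to E_1$ of $\pi_*f^*T_X$, pulls the intrinsic normal cone back from $[E_1/E_0]$ to $E_1$, and takes the alternating sum of its Tor sheaves with the zero section \cite[\S2.3]{Le}. The result is independent of the resolution \cite[Prop.~1]{Le}.

By Lemma \ref{lem:van}(1), our bundles $E_0\to E_1$ form such a resolution. Compute the truncated cotangent complexes from the embeddings $X\subset\PP$ and $Y\subset N$. The natural map becomes
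\[f^*[\J/\J^2\to\Omega_\PP|_X]\longrightarrow\pi^*[\I/\I^2\to\Omega_{N/\fM}|_Y].\]
The duals of the terms on the left are $\pi$-acyclic, so the adjoint is computed term by term. It is the map defining $\lambda$ in degree $-1$, and the identity of $E_0^\vee$ in degree $0$. The intrinsic normal cone $[\mathfrak c/E_0]$ is therefore embedded in $[E_1/E_0]$ by $\lambda$, and its pullback to $E_1$ is $\mathfrak c$.
\end{proof}

\begin{prop}\label{prop:vir}
In $\mathrm G_0(Y)$ we have $\sum_i(-1)^i[\HH^i(\OO_F)]=\OO^\vir$.
\end{prop}

\begin{proof}
Form the classical deformations to the normal cone
\[\widetilde N=\operatorname{Spec}_N\bigoplus_{k\in\mathbb Z}\I^kt^{-k},\qquad
\widetilde\PP=\operatorname{Spec}_\PP\bigoplus_{k\in\mathbb Z}\J^kt^{-k},\]
where non-positive powers of an ideal are the unit ideal. Both are flat over $\Aone$. The variety $\widetilde\PP$ is smooth. It contains $X\times\Aone$ as the zero locus of the $h_j/t$, with normal bundle pulled back from $\nu$. Since $\pi$ is flat and $f$ carries $\J$ into $\I\OO_C$, the map $f$ extends to
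\[\tilde f\colon C\times_N\widetilde N\longrightarrow\widetilde\PP\]
over $\Aone$. Put $W=\Lift(\tilde f,X\times\Aone)$. Its truncation is the zero locus of $s/t$ in $\widetilde N$, which is $Y\times\Aone$. By Lemma \ref{lem:lift}(1), the $\HH^i(\OO_W)$ are coherent sheaves on $Y\times\Aone$, almost all zero.

By flatness, the derived fibre $W_a$ over $a\in\Aone$ is the stack of lifts of $\tilde f_a$ to $X\subset\widetilde\PP_a$. Thus $W_1=F$. For $a=0$, the base is $\mathfrak c$, the inclusion $X\subset\widetilde\PP_0$ is the zero section of $\nu$, and $\tilde f_0$ is the section of $f^*\nu$ classified by $\lambda$. A lift is a nullhomotopy of this section, so $W_0=\mathfrak c\times_{E_1}Y$. By Lemma \ref{lem:Lee}, it remains to show that $\sum_i(-1)^i[\HH^i(\OO_{W_a})]$ does not depend on $a$.

The complex $\OO_{W_a}$ is the cone of $t-a$ on $\OO_W$. So this sum equals $\sum_i(-1)^i[\iota_a^*\HH^i(\OO_W)]$, where $\iota_a\colon Y\to Y\times\Aone$ is the inclusion of the fibre. Any coherent sheaf $M$ on $Y\times\Aone$ extends to a coherent sheaf $\overline M$ on $Y\times\PP^1$. If $q$ is the projection to $Y$, then
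\[[\iota_a^*M]=[q_*\overline M]-[q_*\overline M(-1)],\]
which does not depend on $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) is Propositions \ref{prop:easy} and \ref{prop:split}. Part (2) follows from Proposition \ref{prop:perf}, because $\OO_\Delta$ is perfect and the limit in the splitting axiom is finite.

For (3), filter $\OO_{Q_{n,\beta}}$ by its cohomology sheaves. Proposition \ref{prop:vir} shows that the kernel of $\QC_{n,\beta}$ has class $(\ev,\Stb)_*\OO^\vir$. Hence $\QC_{n,\beta}$ induces $\K_{n,\beta}$. The limit in the splitting axiom has a finite filtration whose $k$-th graded piece is the $k$-th term shifted by $[-k]$. So on $\K_0$ we have
\begin{equation}\label{eq:Ksplit}
\gl^*\K_{n+m-2,\beta}=\sum_k(-1)^k\sum_{k\text{-chains }\mathbf b\text{ of class }\beta}[\QC_{\mathbf b}].
\end{equation}
Put $\K_n=\sum_\beta q^\beta\K_{n,\beta}$, and let
\[G=[\OO_\Delta]+\sum_{\beta\neq0}q^\beta\,\ev_*\OO^\vir_{\Mb_{0,2}(X,\beta)}\in\K_0(X\times X)[[B]]\]
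be the quantum metric. Its inverse for convolution of kernels is the geometric series $\sum_k(-1)^k(G-[\OO_\Delta])^k$. Summing \eqref{eq:Ksplit} over $\beta$ therefore gives
\[\gl^*\K_{n+m-2}(\gamma\boxtimes\gamma')=(\K_n\otimes\K_m)(\gamma\boxtimes G^{-1}\boxtimes\gamma'),\]
where $\K_n\otimes\K_m$ is defined by the external product of the kernels. This is the splitting principle of Givental and Lee.
\end{proof}

\end{document}
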